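# The stability of the O6-plane and the topology of unbounded negative energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The O6-plane lifts in M-theory to the Atiyah-Hitchin metric, which has negative mass, and Copsey has reported numerical evidence that its smooth distortions reach arbitrarily negative energy. We determine exactly when the energy is bounded below with these asymptotics, for initial data obeying the dominant energy condition on any spin or pin ten-manifold and with no symmetry assumed. If some loop in the asymptotic seven-torus is both contractible and antiperiodic, the energy is unbounded below. Otherwise it is at least that of the orientifold, with equality only for slices of the static orientifold itself. Every distortion of the orientifold falls in the second case, so the reported states cannot exist, as we confirm by an elementary sum-of-squares formula. Vacuum data with arbitrarily negative energy and arbitrarily small curvature do exist, but their fermion boundary conditions are not those of the orientifold.

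---

Much of the case for a landscape of string vacua rests on compactifications in which the positive energy of fluxes and branes is balanced against orientifold planes. A source of negative energy is harmless only if the theory cannot manufacture more of it. In perturbation theory an orientifold is rigid and the question hardly arises. At strong coupling, however, the O6-plane becomes a smooth geometry, the product of seven dimensional Minkowski space with the Atiyah-Hitchin manifold $M_{AH}$ [1,2], and it can be deformed like any other solution of general relativity.

Copsey [3] studied $SO(3)$ invariant deformations of this geometry. He reported regular solutions of the constraints with less energy than the orientifold, and inferred from the numerical trend that the energy has no lower bound. Here we settle the question analytically. We allow gravitational momentum, matter such as the four-form flux, dependence on all ten spatial coordinates, and any interior topology that admits fermions.

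Take $p\in SU(2)$ to be a unit quaternion and define $\sigma_n$ by $p^{-1}dp=-\frac12(\mathbf i\sigma_1+\mathbf j\sigma_2+\mathbf k\sigma_3)$. The two identifications of [3] are right multiplication by $\mathbf i$ and $\mathbf k$, which generate the quaternion group $Q$. The Atiyah-Hitchin metric has orbits $SU(2)/Q$ and takes the form

$$g=ds^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2 . \tag{1}$$

We choose $(a_1,a_2,a_3)=(a,b,c)$ positive and write $A=abc$. With a dot denoting $d/ds$, the functions obey $\dot a_n/a_n=y_n$, where

$$2Ay_1=(b+c)^2-a^2,\qquad 2Ay_2=(c+a)^2-b^2,\qquad 2Ay_3=(a-b)^2-c^2 . \tag{2}$$

The space closes smoothly at $s=0$ on an $RP^2$ bolt, where $a=0$, $\dot a=2$ and $b=c$. At large distance it approaches exponentially the negative mass member of the pair of Taub-NUT metrics

$$g_\pm=H_\pm\big(dr^2+r^2(\sigma_1^2+\sigma_2^2)\big)+R_{11}^2H_\pm^{-1}\sigma_3^2,\qquad H_\pm=1\pm R_{11}/r . \tag{3}$$

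We wrap the six flat directions on a torus of volume $V_T$. The asymptotic region, or end, is then fibred by seven-tori, made of $T^6$ and the M-theory circle. Its fundamental group is $\Pi=Q\times\mathbb Z^6$. Loops in a fibre generate the index two subgroup $\Pi_0=\langle\mathbf k\rangle\times\mathbb Z^6$, and the M-theory circle $\mathbf k$ has order four. Let $\varepsilon:\Pi\to\{\pm1\}$ be the character with kernel $\Pi_0$.

It was argued in [3], following a remark in [4], that $M_{AH}$ lacks the spinor needed for a positive energy theorem. In fact the spinor can be written down. In the frame $(ds,a_n\sigma_n)$ a chiral spinor satisfies $\Psi(p\gamma)=\nu(\gamma)\gamma^{-1}\Psi(p)$ for $\gamma\in Q$, where the character $\nu$ labels the spin structure. The connections on the two chiralities are

$$d-\tfrac12(\mathbf i\,u_1\sigma_1+\mathbf j\,u_2\sigma_2+\mathbf k\,u_3\sigma_3),\qquad u_1=\frac{b^2+c^2-a^2}{2bc}\pm\dot a , \tag{4}$$

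with $u_2,u_3$ given by cyclic permutation. For $g_+$ the upper sign gives $u_n=(1,1,1)$, so $p^{-1}$ acting on a constant spinor is parallel and has $\nu=1$. For any solution of (2), including $g_-$, the lower sign gives $u_n=(-1,-1,1)$, so $\mathbf kp^{-1}$ acting on a constant spinor is parallel and has $\nu=\varepsilon$.

Call these two spin structures $\mathfrak s_+$ and $\mathfrak s_-$, taking both periodic on $T^6$. They differ by $\varepsilon$, and both are periodic around every loop in a fibre. Moreover $\mathfrak s_-$ extends over the bolt of $M_{AH}$. If it did not, the spin holonomy of a small circle around the bolt would tend to $-1$, which the parallel spinor forbids.

Witten's argument [5] has been adapted to several kinds of Kaluza-Klein asymptotics when the supersymmetric spin structure extends inwards [6], while antiperiodic circles allow bubbles of nothing with negative energy [7]. Kim and Ozuch [8] asked whether hyperkähler spaces of the present kind minimize the mass, and proved it for the $D_2$ spaces. The closest result to ours is due to Dai [9]. For time symmetric data he bounds the mass, relative to a model with a parallel spinor, by a metric dependent capacity which vanishes if the spin structure of the model extends. Together with the last paragraph, this already bounds the energy of time symmetric distortions of the orientifold. Other bounds assume a circle or torus symmetry [10,11], or a product end with a noncontractible circle [12]. These results give sufficient conditions and individual counterexamples. We give a necessary and sufficient condition, and drop time symmetry.

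Let $\Sigma$ be a connected spin or pin ten-manifold without boundary, identified outside a compact set with the end above. We consider smooth initial data $(h,K)$ with $h-h^{(0)}=O(r^{-q})$ and $K=O(r^{-1-q})$ for some $\frac12<q<1$, each derivative gaining a power of $1/r$. Here $h^{(0)}$ is (3) with $H_\pm$ replaced by 1, times the flat torus. For the Lagrangian $\kappa\sqrt{-g}R$ the constraints read

$$\rho=\kappa\big(R+K^2-K_{ab}K^{ab}\big),\qquad J_b=2\kappa D^a\pi_{ab},\qquad \pi_{ab}=K_{ab}-Kh_{ab}. \tag{5}$$

We require that $\rho$ be integrable and that the dominant energy condition $\rho\ge|J|$ hold, as it does in eleven dimensional supergravity. With $\delta h=h-h^{(0)}$, the energy and the momentum along $T^6$ are

$$E=\kappa\oint dS^a\big(D^b\delta h_{ab}-D_a\delta h^b{}_b\big),\qquad P_I=2\kappa\oint dS^a\,\pi_{aI}. \tag{6}$$

If (1) has $\dot r^2\simeq1-\mu/r$, $c\simeq R_{11}(1+\delta c/r)$, and $a-r$, $b-r$ tending to a common constant, then $E=4\pi^2\kappa R_{11}V_T(\mu+\delta c)$. In particular $g_\pm$ has energy $E_\pm=\pm2\pi^2\kappa R_{11}^2V_T$, and $E_{AH}=E_-$.

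The spin structure which $\Sigma$ induces on the end differs from $\mathfrak s_-$ by a character $\chi$ of $\Pi$. Let $N$ be the kernel of $\Pi\to\pi_1(\Sigma)$. We call a loop in the asymptotic $T^7$ *collapsible* if it is contractible in $\Sigma$ and antiperiodic, that is, if its class lies in $N\cap\Pi_0$ and has $\chi=-1$. This does not depend on the choice of spin or pin structure, since a change of that choice leaves $\chi|_N$ alone. Our result is the following.

**(A)** *If $\Sigma$ has no collapsible loop, all data on $\Sigma$ satisfy*

$$E\ \ge\ E_{AH}+|P| . \tag{7}$$

*If $E=E_{AH}$, the data are those of a spacelike slice of the static spacetime $\mathbb R\times M_{AH}\times T^6$.*

**(B)** *If $\Sigma$ has a collapsible loop, it carries data of arbitrarily negative energy, with $R_{11}$ and the asymptotic torus fixed. If it also carries any time symmetric data, these can be chosen time symmetric and vacuum.*

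Before the general proof we treat the ansatz (1) used in [3], for which no spinors are needed. Put $z_n=y_n-\dot a_n/a_n$ and $Z=\sum z_n$, and introduce the known superpotential [4]

$$\mathcal W=A\sum y_n=\tfrac12(a-b)^2+\tfrac12c^2+c(a+b).$$

Substitution shows that $a_n\,\partial\mathcal W/\partial a_n=\mathcal W-Ay_n$ and that an orbit has scalar curvature $(\sum y_n)^2-\sum y_n^2$. The scalar curvature of (1) is therefore

$$R=\Big(\sum y_n\Big)^2-\sum y_n^2-\frac{2\ddot A}{A}+\frac{\dot A^2}{A^2}-\sum\frac{\dot a_n^2}{a_n^2}.$$

Differentiating $m=\mathcal W-\dot A=AZ$ and eliminating $\ddot A$ gives

$$\dot m+\tfrac12Zm=\tfrac12A\Big(R+\sum z_n^2\Big). \tag{8}$$

At a regular bolt where $a$ vanishes, $Z$ is bounded and $m=b^2(2-\dot a)=0$. At infinity $m\to R_{11}(\mu+\delta c)+\frac12R_{11}^2$, so $Z=O(s^{-2})$. Integrating (8), we find

$$\frac{E-E_{AH}}{|E_{AH}|}=\frac1{R_{11}^2}\int_0^\infty ds\;abc\,\Big(R+\sum z_n^2\Big)\exp\Big(-\tfrac12\int_s^\infty Z\Big). \tag{9}$$

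This needs only piecewise smooth $C^1$ functions, so it covers the families plotted in [3]. For $R=0$ the right side is positive unless the Atiyah-Hitchin equations hold. The negative values reported there thus cannot be energies of regular solutions of the constraint. We have not tried to locate the numerical error.

We now prove (A). Neither $\mathfrak s_-$ nor $\mathfrak s_+$ need extend over $\Sigma$. For instance a circle of $T^6$ might bound a punctured torus, and so be antiperiodic without being contractible. We therefore pass to the cover $\hat\Sigma$ whose fundamental group is the image $\Pi/N$ of $\Pi$. It is complete and contains one distinguished copy of the end, though it may have other ends. Every loop in it can be moved into the distinguished end, so it is orientable and hence spin.

By hypothesis $\chi$ is trivial on $N\cap\Pi_0$, which has index at most two in $N$. So either $\chi$ or $\chi\varepsilon$ is trivial on $N$ and descends to a character of $\pi_1(\hat\Sigma)$. Twisting by this character gives a spin structure on $\hat\Sigma$ which restricts on the distinguished end to $\mathfrak s_-$ in the first case and $\mathfrak s_+$ in the second.

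Use real 32 component spinors, with $\Gamma^a$ symmetric and $\Gamma^0$ antisymmetric. Set $\nabla_a=D_a+\frac12K_{ab}\Gamma^b\Gamma^0$ and $\mathcal D=\Gamma^a\nabla_a$, which is formally skew adjoint. Witten's identity [5] is

$$-\oint dS_a\,\Psi^\dagger\Gamma^{ab}\nabla_b\Psi=\int\Big[|\nabla\Psi|^2-|\mathcal D\Psi|^2+\frac1{4\kappa}\Psi^\dagger(\rho+J_a\Gamma^a\Gamma^0)\Psi\Big], \tag{10}$$

and the last term is nonnegative.

The metric $g_\pm\times T^6$ has sixteen parallel spinors $\Psi_0$, all of one four dimensional chirality. Write $k=h-(g_\pm\times T^6)$ and identify the frames of the two metrics by the symmetric square root. Then

$$D_b\Psi_0=\tfrac18(D_dk_{bc}-D_ck_{bd})\Gamma^{cd}\Psi_0+O(r^{-1-2q}).$$

In the surface term the four index part of $\Gamma^{ab}\Gamma^{cd}$ drops out because $k$ is symmetric, and the two index part drops out because it is an antisymmetric matrix. What remains is $\frac14(D^bk_{ab}-D_ak^b{}_b)|\Psi_0|^2$. The extrinsic curvature contributes $\frac12\pi_{ab}\Psi_0^\dagger\Gamma^b\Gamma^0\Psi_0$, in which chirality restricts $b$ to the torus. The errors vanish at infinity since $q>\frac12$, so the surface term is

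$$\frac1{4\kappa}\Psi_0^\dagger\big(E-E_\pm+P_I\Gamma^I\Gamma^0\big)\Psi_0 . \tag{11}$$

We solve $\mathcal D\Psi=0$ by the Hilbert space method [13], which needs no information about the other ends. For compactly supported $\xi$, (10) gives $\|\nabla\xi\|\le\|\mathcal D\xi\|$ in $L^2$. We also have $\big|d|\xi|\big|\le|\nabla\xi|+C|K||\xi|$ with $|K|=o(1/r)$. Hardy's inequality $\int f^2dr\le4\int f'^2r^2dr$ along radial lines therefore bounds $\int|\xi|^2/r^2$, over the far part of the distinguished end, by a multiple of $\|\mathcal D\xi\|^2$. Integration along paths extends the bound to any compact set. The completion $\mathcal H$ in the norm $\|\mathcal D\xi\|$ thus consists of locally $H^1$ spinors, and $\mathcal D$ maps it isometrically into $L^2$.

This map is onto. If $\zeta\in L^2$ is orthogonal to its range, then $\mathcal D\zeta=0$. Completeness provides cutoffs $\varphi_j\to1$ with $|d\varphi_j|\le1/j$, so $\|\mathcal D(\varphi_j\zeta)\|\to0$, and the bound on compact sets forces $\zeta=0$.

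Now cut $\Psi_0$ off so that it is supported in the distinguished end. Since $\nabla\Psi_0=O(r^{-1-q})$ is square integrable, there is a $\xi\in\mathcal H$ for which $\Psi=\Psi_0+\xi$ obeys $\mathcal D\Psi=0$. The right side of (10) equals (11) for compactly supported $\xi$, and by continuity for all $\xi\in\mathcal H$. Choosing $\Psi_0$ with $P_I\Gamma^I\Gamma^0\Psi_0=-|P|\Psi_0$ gives $E\ge E_\pm+|P|$. This proves (7), with the stronger bound $E\ge|E_{AH}|+|P|$ when $\chi=\varepsilon$ on $N$.

Suppose next that $E=E_{AH}$. Then the spin structure is $\mathfrak s_-$, $P=0$, and $\nabla\Psi=0$ for all sixteen $\Psi_0$. From $\nabla\xi=O(r^{-1-q})$ and $\int|\xi|^2/r^2<\infty$, integration along paths gives $\xi=O(r^{-q})$. The vector bilinears of these spinors are parallel sections of $\mathbb R\oplus T\hat\Sigma$, with the Lorentzian connection defined by $(h,K)$. Constant combinations of them give parallel vectors $T_0,\dots,T_6$ which approach the unit normal and the torus translations. Their inner products are constant, so they are orthonormal.

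Because $K$ is symmetric, the one-forms $Y_\alpha=\langle T_\alpha,\cdot\rangle$ on $\hat\Sigma$ are closed. For the same reason, projecting $T\hat\Sigma$ onto $T_0^\perp$ identifies the connection on $T_0^\perp$ with the Levi-Civita connection of

$$\hat h=h+Y_0\otimes Y_0 .$$

This metric is complete and has six parallel one-forms $Y_I$. The spinors reduce its remaining holonomy to $SU(2)$, so it is Ricci flat. A complete Ricci flat manifold with two ends is a cylinder over a compact manifold [14], which the cubic volume growth excludes. Hence $\hat\Sigma$ has one end, $\hat\Sigma=\Sigma$, and $\Pi$ maps onto $\pi_1(\Sigma)$.

The periods of the $Y_\alpha$ can now be read off at infinity. Those of $Y_0$ vanish, so $Y_0=-dt$ and the data are those of the graph of $t$ in the static metric $-dt^2+\hat h$. The $Y_I$ integrate to a fibration over $T^6$ which is locally a metric product. Its fibre is a complete hyperkähler four-manifold with curvature $O(r^{-2-q})$, cubic volume growth and cross section $SU(2)/Q$ at infinity.

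By the classification of Chen and Chen [15], such a fibre is either $M_{AH}$ or a $D_4$ space, according to the orientation its complex structures induce on the end. The chirality of our spinors is that of $g_-$, so it is $M_{AH}$. The monodromy of the fibration preserves the complex structures, on which the isometry group $SO(3)$ of $M_{AH}$ acts faithfully [1]. The fibration is therefore a product, and (A) is proved.

Turning to (B), we begin with an explicit family. Consider

$$\frac{dx^2}{U}+(x^2-n^2)\,d\Omega_2^2+U(d\vartheta+2n\cos\theta\,d\phi)^2,\qquad U=\frac{F(x)}{x^2-n^2},\qquad R=\frac{2-F''}{x^2-n^2}. \tag{12}$$

If $\vartheta$ has period $\ell$, the circle closes smoothly at a zero $x_+$ of $U$ with $U'(x_+)=4\pi/\ell$. Orientifold asymptotics correspond to $2n=R_{11}$ and $\ell=\pi R_{11}$, followed by the free identification $\mathbf i$. For any $x_+>n$ the choice

$$F=(x-x_+)^2+\frac4{R_{11}}(x_+^2-n^2)(x-x_+)$$

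gives regular vacuum data. These are quotients of the charged Taub-bolt metrics (see [11]). They have $\delta c=-\mu/2$ and $\mu=2x_++R_{11}-4x_+^2/R_{11}$, so

$$E-E_{AH}=-4\pi^2\kappa V_T\,(x_+-R_{11})(2x_++R_{11}). \tag{13}$$

The energy tends to $-\infty$ as $x_+$ grows. For $x_+\ge R_{11}$ the orthonormal curvature components are bounded by multiples of $|U''|+|U'|/x+(1+U)/x^2$, which is $O(1/R_{11}x_+)$ and tends to zero. The manifold is even diffeomorphic to $M_{AH}$, by a cyclic permutation of $\mathbf i,\mathbf j,\mathbf k$. It is, however, the M-theory circle which now closes off, and that circle is collapsible.

To prove (B) on an arbitrary $\Sigma$, we will insert a bubble far from the centre, use it to lower the energy, and then undo the change of topology by surgery. We work with data $K=\tau h$, where $\tau$ has compact support. By (5) the dominant energy condition becomes

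$$S\equiv R+90\tau^2-18|d\tau|\ge0 . \tag{14}$$

Call $(h,\tau)$ *admissible* if it has the required falloff, obeys (14), and has $S>0$ on the support of $\tau$.

Every $\Sigma$ carries admissible data, because extrinsic curvature can hide any topology, as in [16]. The metric $H_+g_+$ has $R=\frac32R_{11}^2(r+R_{11})^{-4}$, and as $r\to0$ it develops an infinite cylindrical throat. Take its product with $T^6$, cut the throat far down, and fill in the compact part of $\Sigma$ with a metric having $R\ge-C$, where $C$ is independent of the depth of the cut. Let $\tau$ rise slowly along the throat from zero to a constant with $90\tau^2>C$.

It now suffices to find an $e>0$ such that any admissible data on $\Sigma$ can be replaced by admissible data on $\Sigma$ with energy lower by at least $e$, with $\tau\equiv0$ preserved if it holds initially.

We will use conformal transformations. If $\mathcal V\ge0$ and $f$ are integrable and $O(r^{-2-q})$, the equation $\frac92\Delta w-\mathcal Vw=f$ has a solution $w=O(r^{-q})$. Indeed Hardy's inequality gives a weak solution, $r^{-q}$ is a barrier at large $r$, and the derivatives are controlled by interior estimates on balls of radius $r/2$ with the torus unwrapped. If $u=1+w>0$, the metric $\tilde h=u^{1/2}h$ has

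$$u^{3/2}\tilde R=Ru-\tfrac92\Delta u,\qquad \tilde E=E-\tfrac92\kappa\int\Delta u . \tag{15}$$

We may take the collapsible loop $v=(v_0,\vec v)\in\mathbb Z^7$ to be primitive. Since $\chi(v)=-1$, it is not divisible by two, and its class in $\Pi$ depends on $v_0$ only modulo four. If $\vec v=0$ we can arrange $v_0=\pm1$. Otherwise we can arrange $v_0\equiv1$ modulo every odd prime dividing $\vec v$.

Let $\ell$ be the length of $v$. In (12) put $n=0$, $x_+=\ell$ and $F=x^2+G$. Choose $G$ concave, with $G(\ell)=-\ell^2$, $G'(\ell)=(4\pi-2)\ell$ and $G=0$ for $x\ge2\ell$. The metric is smooth, and its scalar curvature $R_b=-G''/x^2$ is nonnegative and not identically zero. Multiply by the $\mathbb R^6$ orthogonal to $v$, and divide by six translations completing $v$ to a basis of the lattice. The result is a bubble $S^2\times\mathbb R^2\times T^6$ which for $x\ge2\ell$ is exactly flat $\mathbb R^3\times T^7$. Trading such localized curvature for mass reverses an argument of Lohkamp [17].

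Centre the coordinate $x$ at a point with $r=L$. As $L\to\infty$, the given metric $h$ on $x\le6\ell$ converges smoothly to the flat one. Replace it by the bubble, interpolating over $2\ell\le x\le3\ell$. This produces a manifold $\Sigma'$ with scalar curvature $R'=R_b+o(1)$ on $x\le3\ell$, and with data unchanged elsewhere. Fix a function $\varphi\ge0$ which is positive on $x\le3\ell$, vanishes for $x\ge4\ell$, and has $\int\varphi=\frac12\int R_b$ in the bubble metric. Solve

$$\tfrac92\Delta w=\eta\,(R_b-\varphi) \tag{16}$$

on $\Sigma'$, with $\eta>0$ to be chosen.

We need a bound on $w$ that is uniform in $h$ and $L$. Apply Hardy's inequality along the rays which leave the bubble into the half space facing away from the origin. They remain in $r\ge L$, where $h$ is close to $h^{(0)}$. Combining this with the Poincaré inequality on $x\le6\ell$ gives

$$\int_{x\le6\ell}w^2\le C\int|dw|^2 ,$$

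where, once $L$ is large, $C$ depends only on the bubble. Multiplying (16) by $w$ and integrating then gives $\|dw\|\le C\eta$. Interior estimates give $|w|+|dw|\le C\eta$ on $x\le5\ell$, and the maximum principle gives $|w|\le C\eta$ everywhere. Fix $\eta\le\frac12$, independently of $h$, so that $|w|\le\frac12$.

By (15), for large $L$,

$$u^{3/2}\tilde R=R_b(u-\eta)+\eta\varphi+o(1)>0\qquad\text{on }x\le3\ell,$$

while $u^{3/2}\tilde R=Ru+\eta\varphi$ elsewhere. On the support of $\tau$, Green's formula expresses $w$ as an integral over $x=5\ell$ against the Green function of $h$ and its gradient, which tend to zero as $L\to\infty$. So $u\to1$ there, and the strict inequality $S>0$ survives. The new data on $\Sigma'$ are admissible, and the energy has fallen by $\frac12\kappa\eta\int R_b+o(1)$. Define $e$ by $3e=\frac12\kappa\eta\int R_b$, and take $L$ so large that the fall exceeds $2e$.

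It remains to return from $\Sigma'$ to $\Sigma$, and this is where collapsibility enters. We follow the bordism method of Gromov and Lawson [18]. Truncate both manifolds at a radius beyond the bubble and the support of $\tau$. They are joined, relative to their common boundary, by

$$\mathcal B=\Sigma\times[0,1]\ \cup\ B^3\times D^2\times T^6 ,$$

where $\partial D^2$ is attached along $v$. Since $v$ is contractible, $\pi_1(\Sigma)\to\pi_1(\mathcal B)$ is an isomorphism. Since $v$ is antiperiodic, the spin or pin structure extends over $\mathcal B$.

Relative to $\Sigma$, the space $\mathcal B$ has one two-cell, and all its other cells have higher dimension. So $\pi_2(\mathcal B)$ is generated over $\pi_1$ by $\pi_2(\Sigma)$ and a single sphere, formed from $D^2$ and a disc bounding $v$ in $\Sigma$. We can embed this sphere in the interior, and its normal bundle is trivial because $w_2$ vanishes on it. Surgery on it leaves $\pi_1$ alone and makes the pair $(\mathcal B,\Sigma)$ two-connected. A two-connected bordism of dimension at least six can be built from $\Sigma$ with handles of index at least three [19]. Read backwards, this says that $\Sigma$ is obtained from $\Sigma'$ by finitely many surgeries of codimension at least three, all inside the truncation radius.

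First make $S>0$ throughout this compact region. For this use (15) with $-\Delta w$ small, nonnegative, compactly supported and positive on the region, at a cost in energy less than $e$.

The surgery theorem [18], in the quantitative form proved in [20], provides the following for each sphere of codimension $j\ge3$. One replaces a neighbourhood of the sphere by a hypersurface in the product of that neighbourhood with a line, lowering the scalar curvature pointwise by as little as desired. The hypersurface ends in a straight tube of arbitrarily small radius $\delta$ and any length, on which $R\simeq(j-1)(j-2)/\delta^2$. The tube can then be closed off by the required handle with $R>0$.

Pull $\tau$ back to the hypersurface by projection. This does not increase $|d\tau|$, so $S$ stays positive. Then cut $\tau$ off to zero along a fixed length of the tube. The cost in (14) is bounded independently of $\delta$ and is outweighed by $R$. Keep $\tau=0$ on the handle. Each surgery therefore preserves admissibility, and it leaves the end, and hence the energy, untouched.

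We have returned to $\Sigma$ with the energy lowered by at least $e$, and iteration makes it as negative as we please. If we start with time symmetric data, then $\tau\equiv0$ and $R\ge0$ throughout. We finish in that case by solving $\frac92\Delta u=Ru$ with $u\to1$. The maximum principle gives $u>0$, and by (15) the new metric has $\tilde R=0$ and $\tilde E=E-\kappa\int Ru\le E$. This completes the proof of (B).

The physical consequence comes from the fact that the spin structure at infinity is a boundary condition. The orientifold has $\chi=1$, so no manifold with its boundary conditions has a collapsible loop, whatever the interior topology. Its negative mass is consistent with supersymmetry because the anticommutator of supercharges, represented by (11), contains $E-E_{AH}$ rather than $E$. A tunnelling event would have to produce data with the same boundary conditions and $E=E_{AH}$, and by (A) these describe the orientifold again. The unbounded energy anticipated in [3] does occur, and (13) shows that it occurs at small curvature, but only when fermions are antiperiodic around some loop of the asymptotic torus.

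These statements concern smooth classical data around a single O6-plane with noncompact transverse space. On topologies that admit no time symmetric data, (B) uses general sources obeying the dominant energy condition, and we have not shown that the four-form can supply them. Corrections which violate that condition, such as those studied in [21], are outside our analysis, as is the existence of any particular nonsupersymmetric vacuum. Within eleven dimensional supergravity, the lifted O6-plane is the unique ground state for its boundary conditions.
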